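# Absolutely globally maximal subgroups of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Nebe showed, using machine computation, that three of the five Jordan normalizers in exceptional groups lie in a unique maximal compact subgroup at every prime of $\mathbb Q$. We prove this for all five, in every form of the group and over every number field, and we determine the compact subgroups. We also classify the Lie primitive, non-almost-simple subgroups of exceptional groups with this stronger property, and we treat the classical Jordan subgroups.

## 1. Introduction

Let $G$ be an adjoint simple group over $\overline{\mathbb Q}$ with Lie algebra $\mathfrak g$, and let $\Gamma\subset\operatorname{Aut}G$ be finite. A *model* of $\Gamma$ over a field $K$ of characteristic zero is a $K$-group $\mathbf G$ with an action of $\Gamma$ that becomes equivariantly isomorphic to $G$ over $\bar K$, for some embedding $\overline{\mathbb Q}\to\bar K$. If $\Gamma\subset G$, then $\Gamma\subset\mathbf G(K)$.

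Following [GN], $\Gamma$ is *globally maximal* in a model over a number field $K$ if it lies in a unique maximal compact subgroup of $\mathbf G(K_v)$ for every finite place $v$. When $\Gamma\not\subset G$, we use $\operatorname{Aut}(\mathbf G)(K_v)$ instead.

**Definition.** $\Gamma$ is *absolutely globally maximal* if it is globally maximal in every model over every number field.

This is a strictly stronger condition. One of the globally maximal families of [GN] fails it (Remark 7.1).

Alekseevskii [A] classified the Jordan subgroups. Those of the exceptional groups are the following groups $J\cong(\mathbb Z/p)^n$. Write $N=N_G(J)$, $C=C_G(J)$ and $r=(p^n-1)/(p-1)$.

| $G$ | $J$ | $C$ | $N/C$ | $r$ |
|---|---|---|---|---|
| $G_2$ | $2^3$ | $J$ | $SL_3(2)$ | 7 |
| $F_4$ | $3^3$ | $J$ | $SL_3(3)$ | 13 |
| $E_8$ | $2^5$ | $2^{5+10}$ | $SL_5(2)$ | 31 |
| $E_8$ | $5^3$ | $J$ | $SL_3(5)$ | 31 |
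| $E_6$ | $3^3$ | $3^{3+3}$ | $SL_3(3)$ | 13 |

For $\Gamma\le N$, let $\bar\Gamma$ be its image in $SL_n(p)$. The normalizer of a Sylow $r$-subgroup of $SL_n(p)$ is a Frobenius group $r{:}n$.

### Previous results

Gross and Nebe [GN] proved that in the first three rows $N$ is globally maximal over $\mathbb Q$, as is the subgroup $2^5.SL_5(2)$ in the third row. The maximal compact subgroup is hyperspecial away from $p$. At $p$ it has type $A_2$, $A_2A_2$ and $A_4A_4$, respectively. The $G_2$ case is due to Cohen, Nebe and Plesken [CNP].

At $p$, the proofs in [GN] enumerate invariant lattices over $\mathbb Q$ by computer (383 of them for $E_8$). The last two rows are not treated. The classical families are treated over particular fields. I know of no later extension of these results.

### New results

**Theorem A.** Let $J$ be a Jordan subgroup of an adjoint simple group $G$. Then $N_{\operatorname{Aut}G}(J)$ is absolutely globally maximal. So is $N_G(J)$, provided that $G$ is not $PGL_q$ with $q$ odd and $(G,J)\ne(PSO_8,2^3)$.

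A finite subgroup of $G$ is *Lie primitive* if it lies in no proper closed subgroup of positive dimension.

**Theorem B.** Let $G$ be exceptional. The following subgroups $\Gamma$ are absolutely globally maximal:

1. $J\le\Gamma\le N$, in any row of the table, with $\bar\Gamma=SL_n(p)$ or $r{:}n$;
2. $J=5^3\le\Gamma\le N$, with $\bar\Gamma$ conjugate to the monomial subgroup $4^2{:}\mathrm{Sym}_3$;
3. the Lie primitive subgroups of $E_8$ with socle $\mathrm{Alt}_5\times\mathrm{Alt}_6$.

Conversely, every absolutely globally maximal Lie primitive subgroup of $G$ that is not almost simple is on this list.

We do not classify the almost simple ones.

The *type* of a maximal compact subgroup will mean the absolute root system of the reductive quotient of its parahoric group scheme.

**Theorem C.** Let $N$ be as in the table. Put $K_0=\mathbb Q(\sqrt5)$ if $p=5$, and $K_0=\mathbb Q$ otherwise.

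(a) $N$ has a model over a number field $K$ if and only if $K\supseteq K_0$. The model is unique up to an isomorphism preserving $N$, and it is compact at every real place. For $E_6$, the model over $\mathbb Q$ is an outer form that becomes inner over $\mathbb Q(\sqrt{-3})$.

(b) At $v\nmid p$, the maximal compact subgroup containing $N$ is hyperspecial.

(c) At $v\mid p$, its type depends only on the ramification index $e=e(v/p)$:

| $G,\ J$ | $n\nmid e$ | $n\mid e$ |
|---|---|---|
| $G_2,\ 2^3$ | $A_2$ | hyperspecial |
| $F_4,\ 3^3$ | $A_2A_2$ | hyperspecial |
| $E_8,\ 2^5$ | $A_4A_4$ | hyperspecial |
| $E_8,\ 5^3$ | $A_2E_6$ | hyperspecial |
| $E_6,\ 3^3$, $e$ even | $A_2A_2A_2$ | hyperspecial |
| $E_6,\ 3^3$, $e$ odd | $A_2A_2$ | $F_4$ |

In a model of $N$, the subgroups in Theorem B(1) and (2) lie in the same maximal compact subgroups as $N$. Taking $K=\mathbb Q$ in the first three rows recovers the exceptional theorems of [GN]. Over $K_0$ even smaller groups suffice. For example, $2^5{:}31\subset E_8(\mathbb Q)$, of order 992, is globally maximal (Proposition 3.3).

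**Corollary D.** $N$ has a model over $K$ that extends, with its $N$-action, to a semisimple group scheme over $\mathcal O_K$ if and only if $K\supseteq K_0$ and every ramification index above $p$ is divisible by $n$ (by 6 for $E_6$). The extension is then unique.

Thus $2^{5+10}.SL_5(2)$ acquires good reduction everywhere over $\mathbb Q(2^{1/5})$, and $5^3.SL_3(5)$ does so over $\mathbb Q(5^{1/6})$.

We perform no machine computation. We do use standard published tables, and we quote from [GN] the existence of models over $\mathbb Q$ in the first three rows.

## 2. Fixed points in buildings

Let $F/\mathbb Q_\ell$ be finite, with ring of integers $\mathcal O$ and residue field $k$. Let $\mathbf G$ be an adjoint simple $F$-group with building $\mathcal B$. For $x\in\mathcal B$, let $\mathcal G_x$ be the parahoric group scheme and $\bar G_x$ the reductive quotient of its special fibre. The point $x$ is hyperspecial exactly when $\dim\bar G_x=\dim G$. We use the following standard facts [T].

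* **(B1)** Compact groups of automorphisms have fixed points, point stabilizers are compact, and fixed sets are convex. Finite extensions of $F$ give equivariant embeddings of buildings.
* **(B2)** The facets whose closure contains a vertex $x$ correspond to the parabolic $k$-subgroups of $\bar G_x$.
* **(B3)** If $\mathbf G$ is split, an apartment is $X_*\otimes\mathbb R$, its hyperspecial points form $X_*$, and $\bar G_x$ has roots $\{\alpha:\alpha(x)\in\mathbb Z\}$. An extension with ramification index $e$ multiplies coordinates by $e$.
* **(B4)** Groups of type $G_2,F_4,E_8$ are split and simply connected. The stabilizer of $x$ is then $\mathcal G_x(\mathcal O)$, and it fixes the facet of $x$ pointwise.

A finite group fixes the barycentre of some facet. By (B3), it therefore fixes a hyperspecial point after a finite extension. This way of reducing finite subgroups modulo $\ell$ appears in [Se].

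We also use two theorems.

* **Prasad–Yu [PY].** If $\Theta$ is a finite group of $F$-automorphisms of order prime to $\ell$, then $\mathcal B^\Theta$ is the enlarged building of the reductive group $(\mathbf G^\Theta)^\circ$.
* **Borel–Tits [BT].** Let $U\ne1$ be a closed unipotent subgroup of a connected reductive group over an algebraically closed field. Then some proper parabolic subgroup is stable under all automorphisms preserving $U$.

Call $\Gamma$ *rigid at $\ell$* if it fixes exactly one point of the building in every model over every finite extension of $\mathbb Q_\ell$. Rigidity passes to finite overgroups. When proving it, we may enlarge $F$.

**Lemma 2.1.** Let $\Gamma$ fix a vertex $x$ in a split model over $F$.

(a) If $\Gamma$ normalizes a proper parabolic subgroup of $\bar G_x\otimes\bar k$, it is not rigid at $\ell$.

(b) If it normalizes none and $x$ is hyperspecial, then $x$ is the only fixed point over every finite extension of $F$.

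(c) If $\Gamma\subset\mathcal G_x(\mathcal O)$ is rigid at $\ell$, the kernel of $\Gamma\to\bar G_x(k)$ is the largest normal $\ell$-subgroup $O_\ell(\Gamma)$.

*Proof.* (a) The parabolic becomes rational after an unramified extension. The barycentre of its facet is then a second fixed point.

(b) A segment from $x$ to a second fixed point would be fixed. The first facet that it enters would give a $\Gamma$-stable proper parabolic.

(c) The kernel is an $\ell$-group. If $O_\ell(\Gamma)$ had nontrivial image, Borel–Tits and (a) would contradict rigidity. ∎

**Lemma 2.2.** $\Gamma$ is absolutely globally maximal if and only if it is rigid at every prime.

*Proof.* If $x$ is the only fixed point of $\Gamma$, every compact overgroup of $\Gamma$ fixes $x$. So the stabilizer of $x$ is the only maximal compact overgroup.

Suppose that $\Gamma$ is not rigid at $\ell$. By Lemma 2.1(b), the proof of Lemma 2.1(a), and (B3), it fixes two hyperspecial points in a split model over some $F$. By (B2), the stabilizer of a hyperspecial point fixes no other point. So the two stabilizers are distinct maximal compact subgroups. Finally, $\Gamma$ has a split model over some number field, and after enlarging both fields the local model is a completion of this one. ∎

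**Lemma 2.3.** Each of the following implies that $\Gamma$ is rigid at $\ell$.

(a) $\Gamma$ has a subgroup $\Theta$ of order prime to $\ell$ with $\mathfrak g^\Theta=0$.

(b) $\Gamma\cap G$ contains a regular element $s$ of order prime to $\ell$, and $N_\Gamma(\langle s\rangle)$ fixes no nonzero vector in the Lie algebra of $T=C_G(s)^\circ$.

*Proof.* Apply Prasad–Yu. In (a), $\mathcal B^\Theta$ is a point. In (b), enlarge $F$ so that $T$ splits. Then $\mathcal B^s$ is the apartment of $T$, on which $N_\Gamma(\langle s\rangle)$ acts affinely. Two fixed points would differ by a nonzero invariant vector. ∎

## 3. The exceptional Jordan normalizers are rigid

We use the following facts from [A], [CLSS] and [Gr].

* Each row of the table is a single conjugacy class, and $N/C=SL(J)$.
* When $C\ne J$, the group $C$ is special, with $Z(C)=[C,C]=J$.
* Every subgroup $5^3$ of $E_8$ with finite centralizer is conjugate to $J$.
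* In $E_6$, the group $J$ is the Jordan subgroup of $F_4=G^\tau$, where $\tau$ is a pinned outer involution.

Since $C$ is finite, $\mathfrak g=\bigoplus_{\chi\ne1}\mathfrak g_\chi$, the sum being over the nontrivial characters of $J$. The group $N$ permutes these summands transitively.

**Lemma 3.1.** Let $s\in N$ have order $r$, and let $w\in N$ satisfy $wsw^{-1}=s^p$. Then $T=C_G(s)$ is a maximal torus. The image $\bar w$ of $w$ in its Weyl group $W$ has order $n$ and fixes no nonzero vector of $X_*(T)$.

*Proof.* The group $\langle s\rangle$ permutes the nontrivial characters of $J$ freely. Hence
$$\dim\mathfrak g^s=\frac{\dim\mathfrak g}{r}=\operatorname{rank}G.$$
The centralizer is connected because $r$ is prime to $|\pi_1(G)|$. So it is a maximal torus, and $s$ has trivial stabilizer in $W$. As $p$ has order $n$ modulo $r$, the element $\bar w$ has order $n$.

View $s\in T[r]\cong X_*/rX_*$ as an eigenvector of $\bar w$ on which no root vanishes. Since $n\mid r-1$, the module $X_*\otimes\mathbb Z_r$ is a direct sum of eigenspaces of $\bar w$. So $s$ lifts to a regular eigenvector in characteristic zero, whose eigenvalue is a primitive $n$-th root of unity.

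By Springer's theorem [Sp, Theorem 4.2], the multiplicity of this eigenvalue is the number of degrees of $W$ divisible by $n$. In the five rows, these degrees are
$$\{6\},\quad\{6,12\},\quad\{20,30\},\quad\{12,18,24,30\},\quad\{6,9,12\}.$$
Their number is $\operatorname{rank}G/(n-1)$ in every case. Since $\bar w$ is rational, all $n-1$ primitive $n$-th roots of unity occur with this multiplicity. So $1$ is not an eigenvalue. ∎

**Proposition 3.2.** If $\Gamma\le N$ and $\bar\Gamma\supseteq r{:}n$, then $\Gamma$ is rigid at $p$. If also $J\le\Gamma$, then $\Gamma$ is absolutely globally maximal.

*Proof.* By the Frattini argument, $\Gamma$ contains elements $s,w$ as in Lemma 3.1. Apply Lemma 2.3(b) at $p$, and Lemma 2.3(a) with $\Theta=J$ at every other prime. ∎

This proves Theorem B(1), and Theorem A for exceptional $G$.

Now suppose that $s$ is rational in a model over $F\supseteq\mathbb Q_p$. An element $\sigma\in\operatorname{Gal}(\bar F/F)$ acts on $X_*(T)$ by an automorphism $\sigma_X$ of the root system. It fixes $s\in X_*\otimes\mu_r$, and $s$ has trivial stabilizer in $W$. Therefore:
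$$\text{if }\sigma_X\in W\text{ and }\sigma\text{ acts on }\mu_r\text{ by }\zeta\mapsto\zeta^{p^a},\text{ then }\sigma_X=\bar w^{-a}.\tag{1}$$

**Proposition 3.3.** The group $J{:}r$ is globally maximal in every model over a number field whose residue degrees above $p$ are prime to $n$.

*Proof.* Away from $p$, use Lemma 2.3(a). At a place above $p$ with residue degree $f$, let $\sigma$ be the square of a Frobenius element. Since $W$ has index at most two in the automorphism group of the root system, (1) gives $\sigma_X=\bar w^{-2f}$. This generates $\langle\bar w\rangle$, so $T$ is anisotropic. By Prasad–Yu, $s$ has only one fixed point. ∎

## 4. Models, and the types away from $p$

### Uniqueness

The centralizer of $N$ in $\operatorname{Aut}G$ is trivial. For $G\ne E_6$, this is because it lies in $Z(C)=J$, where $SL(J)$ fixes only the identity.

For $E_6$, each $\mathfrak g_\chi$ has dimension 3. The 3-group $C$ has no one-dimensional constituent on it, since $[C,C]=J$, and so acts irreducibly. Thus $N$ is absolutely irreducible on $\mathfrak g$, which gives the claim. The same argument shows that $N$ stays irreducible modulo every prime $\ell\ne3$.

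Given two models over a field $K$, choose a $\bar K$-isomorphism $\varphi$ between them that preserves $N$. For each Galois automorphism $\sigma$, the map $\varphi^{-1}\circ{}^\sigma\varphi$ centralizes $N$. So $\varphi$ is defined over $K$. Over $\mathbb R$ the compact form is a model, and hence the only one.

### Existence for $5^3$

The split $E_8$ over $\mathbb Q$ contains
$$M=(SL_5\times SL_5)/\{(z,z^i):z\in\mu_5\}$$
for some $i$ prime to 5. Let $\zeta$ be a primitive fifth root of unity, let $D=\operatorname{diag}(1,\zeta,\dots,\zeta^4)$, and let $P$ be the cyclic permutation matrix. The images of
$$(\zeta,1),\qquad(D,D^i),\qquad(P,P)$$
generate a group $5^3$. The first element has centralizer $M$, and $\langle D,P\rangle$ is irreducible. So this group has finite centralizer, and we may take it to be $J$.

If $\sigma(\zeta)=\zeta^a$, then $\sigma$ acts on $J$ as $\operatorname{diag}(a,a,1)$, with determinant $a^2$. Any model over $K$ is a twist of the split form by a cocycle with values in $N$. Such a twist does not change this determinant. Hence $a^2=1$ for all $\sigma\in\operatorname{Gal}(\bar K/K)$, which means that $\sqrt5\in K$. (The analogous condition over finite fields appears in [CLSS].)

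For the converse we need $H^1(SL_3(5),J)=0$. Normalize a cocycle to vanish on the diagonal Klein four-group. On the centralizer of a diagonal involution $z$, it then takes values in the line $J^z$. The perfect subgroup $SL_2(5)$ of that centralizer acts trivially on this line, so the cocycle vanishes on it. The three subgroups $SL_2(5)$ so obtained generate $SL_3(5)$, which proves the vanishing.

It follows that an automorphism of $N$ with determinant 1 on $J$ is inner. So for each $\sigma$ fixing $\sqrt5$, there is a unique $c_\sigma\in N$ such that $\operatorname{Int}(c_\sigma)\circ\sigma$ fixes $N$ pointwise. By uniqueness, $c$ is a cocycle. Twisting by it gives a model over $\mathbb Q(\sqrt5)$.

### Existence for $E_6$

Put $N_4=N_{F_4}(J)$, so that $N=CN_4$. The commutator gives $\Lambda^2(C/J)\cong J$. Hence $C/J\cong J^*$ as $SL_3(3)$-modules.

An automorphism $\alpha$ of $N$ fixing $N_4$ pointwise therefore acts on $C/J$ as $\pm1$. If it acts as $1$, then $c\mapsto c^{-1}\alpha(c)$ is an equivariant homomorphism $J^*\to J$, so $\alpha=1$. Thus $\alpha$ is $1$ or $\tau$. Here $\tau$ is nontrivial on $N$ because $C\cap F_4=J$.

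Let $\mathbf H$ be the model of $N_4\subset F_4$ over $\mathbb Q$. Twisting the split $E_6$ by the cocycle defining $\mathbf H$ gives an inner form containing $\mathbf H$, on which $\tau$ is rational. By the last paragraph, the Galois group acts on $N$ through a character $\eta$ with values in $\langle\tau\rangle$. Twisting again by $\eta$ gives a model $\mathbf G\supset\mathbf H$ over $\mathbb Q$.

### The types away from $p$

Let $x$ be the fixed point of $N$ at a place $v\nmid p$. Then $\operatorname{Lie}\bar G_x$ is a nonzero quotient of the reduction of an $N$-stable lattice in $\mathfrak g$.

For $E_6$, irreducibility gives $\dim\bar G_x=\dim G$.

In the other cases, $s$ acts through an element of the connected group $\bar G_x$, which has the same rank as $G$. The group $J$ has no invariants on $\operatorname{Lie}\bar G_x$, and $\langle s\rangle$ permutes its eigenspaces freely. So
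$$\frac{\dim\bar G_x}{r}=\dim(\operatorname{Lie}\bar G_x)^s\ge\operatorname{rank}G=\frac{\dim G}{r}.$$
Hence $x$ is hyperspecial in all cases.

In particular, $\eta$ is unramified at all primes other than 3. It is nontrivial because the compact real form of $E_6$ is outer. So it cuts out $\mathbb Q(\sqrt{-3})$. This proves Theorem C(a) and (b).

## 5. The type at $p$

First suppose that $G\ne E_6$. Let $F_0$ be the completion of $K_0$ above $p$, and let $x$ be the fixed point of $N$ over $F_0$. By (B4), $x$ is a vertex.

**Lemma 5.1.** The vertex $x$ is not hyperspecial.

*Proof.* Suppose that it is, and put $L=\operatorname{Lie}\mathcal G_x$. By Lemma 2.1(c), $J$ lies in the kernel of $\mathcal G_x(\mathcal O)\to\mathcal G_x(k)$.

For $p=3$ or $5$ we have $e(F_0/\mathbb Q_p)<p-1$. The first congruence subgroup of $GL(L)$ is then torsion-free, a contradiction.

For $p=2$ we have $\mathcal O=\mathbb Z_2$. The operators $\epsilon_j=(1-\operatorname{Ad}j)/2$, for $j\in J$, are commuting idempotents on $L$. Since $\mathfrak g^J=0$,
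$$\prod_{j\in J}(1-\epsilon_j)=0.\tag{2}$$
Let $X_j$ be the image of $j$ in
$$\ker\bigl(\mathcal G_x(\mathbb Z/4)\to\mathcal G_x(\mathbb F_2)\bigr)=L/2L.$$
Then $\epsilon_j$ reduces to $\operatorname{ad}X_j$. The Lie algebra of an adjoint group has trivial centre, so the $X_j$ commute. Applying (2) to $X_i$ gives $X_i=0$ for all $i$. Every $\epsilon_j$ is therefore zero modulo 2, contradicting (2). ∎

Take $s,w,T$ as in Lemma 3.1. All automorphisms of the root system lie in $W$, so (1) shows that $T$ splits over an unramified extension of $F_0$. Passing to this extension does not change the type of $x$.

The point $x$ lies in the apartment $X_*\otimes\mathbb R$ of $T$. There $w$ acts by $y\mapsto\bar wy+\mu$ with $\mu\in X_*$, so $(1-\bar w)x\in X_*$. Since $1+\bar w+\dots+\bar w^{n-1}=0$, we obtain
$$nx=\sum_{i=0}^{n-1}(1-\bar w^i)x\in X_*.$$
By Lemma 5.1, $x$ has order exactly $n$ modulo $X_*$.

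The nonzero vertices of the fundamental alcove are $\omega_i^\vee/m_i$, where the $\omega_i^\vee$ are the fundamental coweights and the $m_i$ are the coefficients of the highest root. Such a vertex has order $m_i$ modulo $X_*$. So $x$ corresponds to a node with coefficient $n$. This gives type $A_2$ in $G_2$, type $A_2A_2$ in $F_4$, and type $A_4A_4$ for $2^5\subset E_8$.

For $5^3$ it leaves $A_2E_6$ and $A_8$. The element $\bar w$ belongs to the Weyl group of $\bar G_x$. Every element of order 3 in $\mathrm{Sym}_9$ has a nonzero fixed vector in the reflection representation. By Lemma 3.1 this excludes $A_8$, so the type is $A_2E_6$.

Over an extension $F/F_0$, the point $x$ becomes $e(F/F_0)x$. If $n\mid e(F/F_0)$, this is hyperspecial. Otherwise the same roots take integral values on it, and the type is unchanged. Since $e(F_0/\mathbb Q_p)$ is prime to $n$, the first four rows of Theorem C(c) follow.

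**The case $E_6$.** Let $F/\mathbb Q_3$ have ramification index $e$. Since $\mathbf H$ splits over $F$, the group $\mathbf G$ is the quasi-split twist of $E_6$ by $\tau$ and $F(\sqrt{-3})/F$. By Prasad–Yu, the building of $\mathbf H$ is the fixed set of $\tau$ in that of $\mathbf G$. By Proposition 3.2, $N_4$ is rigid in $E_6$. So the fixed point $x$ of $N$ is the point just found for $F_4$.

Conjugate $x$ into the standard apartment of $\mathbf H$, with the origin given by the pinning. Every root $a$ of $F_4$ satisfies $a(x)\in\frac13\mathbb Z$. If $3\mid e$, all these values are integers. Otherwise exactly six long and six short roots take integral values.

If $e$ is even, $\mathbf G$ splits over an unramified extension. Each long root of $F_4$ is the restriction of one root of $E_6$, and each short root is the restriction of two. Hence $x$ is hyperspecial if $3\mid e$. Otherwise $\bar G_x$ has 18 roots. Its root system is that of the centralizer of an element of order 3 in $E_6$, so it is $A_2A_2A_2$.

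If $e$ is odd, $F(\sqrt{-3})/F$ is ramified. The affine roots of $\mathbf G$ are then $a+\mathbb Z$ for $a$ long and $a+\frac12\mathbb Z$ for $a$ short. Since $\frac12\mathbb Z\cap\frac13\mathbb Z=\mathbb Z$, the root system at $x$ is the same as for $\mathbf H$. This completes the proof of Theorem C. ∎

*Proof of Corollary D.* Extensions of $\mathbf G$ to a semisimple $\mathcal O_v$-group with $N$-action correspond to hyperspecial fixed points of $N$. This gives necessity and uniqueness. For existence, spread out $\mathbf G$ and the action away from finitely many places. Then glue in the hyperspecial group schemes at those places. ∎

## 6. The classification

Borovik's theorem ([Bo]; see also [LS]) states that a Lie primitive finite subgroup $\Gamma$ of an exceptional group satisfies one of the following: it is almost simple; $J\le\Gamma\le N$ for a row of the table; or $G=E_8$ and $\Gamma$ has socle $\mathrm{Alt}_5\times\mathrm{Alt}_6$. Theorem B therefore follows from Lemma 2.3(a) and the next two propositions. Centralizers and traces of elements of small order are taken from [CG] and [CW].

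**Proposition 6.1.** A subgroup $\Gamma\le N$ is rigid at $p$ if and only if $\bar\Gamma$ is conjugate to $SL_n(p)$, to $r{:}n$, or, when $p=5$, to the monomial group $Y=4^2{:}\mathrm{Sym}_3$.

*Proof.* Enlarge $F$ so that $N$ is rational, $\mathbf G$ is split, and the fixed point $x$ of $N$ is hyperspecial. By Lemma 2.1(c), reduction embeds $N/C=SL_n(p)$ in $\bar G_x$. By Lemma 2.1(a) and (b), rigidity of $\Gamma$ depends only on $\bar\Gamma$. So we may speak of rigid subgroups of $SL_n(p)$.

By [At], the maximal subgroups of $SL_n(p)$ in our cases are:

* the maximal parabolic subgroups and $r{:}n$;
* $\mathrm{Sym}_4$ in $SL_3(3)$;
* $Y$ and $\mathrm{Sym}_5$ in $SL_3(5)$.

The parabolic subgroups have nontrivial normal $p$-subgroups, so they are not rigid, by Borel–Tits. The group $r{:}n$ is rigid by Proposition 3.2. Its proper subgroups are cyclic, so they lie in Borel subgroups of $\bar G_x$ and are not rigid. Three groups remain.

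*The group $\mathrm{Sym}_4\subset SL_3(3)$ is not rigid.* It suffices to treat $F_4$, whose building embeds in that of $E_6$.

An involution of $N$ fixes two nontrivial characters of $J$, and $\dim\mathfrak g_\chi=2$. So its trace on $\mathfrak g$ has absolute value at most 4. Involutions of $F_4$ have trace $20$ or $-4$, so the trace is $-4$.

Let $M$ be the connected centralizer in $\bar G_x\otimes\bar k$ of the normal four-group of $\mathrm{Sym}_4$. Its dimension is $(52-12)/4=10$. Its rank is 4, because two commuting semisimple elements of a simply connected group lie in a torus. So its root system is $A_2$ or $A_1^3$.

The quotient $\mathrm{Sym}_3$ acts on the adjoint group of $M$. We claim that it preserves a proper parabolic subgroup. Recall that any single automorphism preserves a Borel subgroup [St, 7.2]. This proves the claim if the elements of order 3 act trivially. If they act by nontrivial inner automorphisms, use Borel–Tits. Otherwise they permute three factors $A_1$ cyclically. In that case choose a Borel subgroup of one factor that is stable under the stabilizer of that factor, and take the product of its translates.

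Thus $\mathrm{Sym}_4$ normalizes a nontrivial unipotent subgroup of $\bar G_x\otimes\bar k$. By Borel–Tits, it is not rigid.

*The group $Y$ is rigid, and its proper subgroups are not.* Its order, 96, is prime to 5, so we may lift it to $N$. An element without eigenvalue 1 on $J$ fixes no summand $\mathfrak g_\chi$ and has trace zero on $\mathfrak g$. The remaining nontrivial elements are of three kinds.

* There are 15 involutions. Each fixes four nontrivial characters, and $\dim\mathfrak g_\chi=2$. Involutions of $E_8$ have trace $24$ or $-8$. So the trace is $-8$, and the involution acts as $-1$ on those four summands.
* There are 32 elements of order 3. The Sylow 3-subgroups of $N$ have order 3, so each is conjugate to an element normalizing $T$ and inducing $\bar w^{\pm1}$. This fixes no root, so its trace is its trace on $\operatorname{Lie}T$, which is $-4$.
* The rest have order 4 and fix the same characters as their squares. Their eigenvalues on the corresponding summands are $\pm\sqrt{-1}$. Traces on $\mathfrak g$ are real, so their trace is zero.

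Therefore
$$\dim\mathfrak g^Y=\frac{248-15\cdot8-32\cdot4}{96}=0,$$
and $Y$ is rigid by Lemma 2.3(a).

The elements of orders 2 and 3 generate $Y$. A proper subgroup therefore omits one of them, and the same sum shows that it has nonzero invariants. Its centralizer has positive dimension, so by Prasad–Yu it is not rigid.

*The group $\mathrm{Sym}_5\subset SL_3(5)$ is not rigid.* Here we work over $F_0=\mathbb Q_5(\sqrt5)$. By Theorem C, $\bar G_x=(SL_3\times E_6^{\rm sc})/\mu_3$. Its group of $\mathbb F_5$-points is $SL_3(5)\times E_6(5)$. Both projections of $N/J$ are nontrivial by Lemma 2.1(a), and hence injective. By [GN, §4], the Brauer character of $\mathfrak g$ is
$$(8,1)+(1,78)+(3,27)+(3^*,27^*).$$
Let $V$ be the 27-dimensional module over $\bar k$. Generate $\mathrm{Alt}_5$ by elements $a,b,c$ of orders $2,3,5$ with $abc=1$.

The element $a$ has traces $-1$ and $0$ on $3$ and $8$. Its traces on $27$ and $78$ are $(3,-2)$ or $(-5,14)$. Its total trace is $-8$, which forces the first case. So $\dim V^a=15$.

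The element $b$ has traces $0$ and $-1$ on $3$ and $8$, and total trace $-4$. So its trace on $78$ is $-3$. Its centralizer in $E_6$ therefore has type $A_2^3$, and $\dim V^b=9$.

The Jordan blocks of $c$ have size at most 5, so $\dim V^c\ge6$.

Scott's inequality [Sc] now gives
$$\dim V^{\mathrm{Alt}_5}+\dim(V^*)^{\mathrm{Alt}_5}\ \ge\ \dim V^a+\dim V^b+\dim V^c-\dim V\ \ge\ 3.$$
After possibly replacing $V$ by $V^*$, the space $U=V^{\mathrm{Alt}_5}$ has dimension at least 2.

There is a $\mathrm{Sym}_5$-stable line $\langle v\rangle\subset U$ on which the $E_6$-invariant cubic form $\det$ vanishes. Indeed, if $\mathrm{Sym}_5/\mathrm{Alt}_5$ has a $(-1)$-eigenvector in $U$, take that vector. Otherwise take any nonzero zero of $\det$ in $U$.

The equivariant quadratic adjoint map satisfies $v^{\#\#}=\det(v)v=0$. So either $v^\#=0$ and $v$ is a highest weight vector, or $v^\#$ is a highest weight vector in the dual module. In both cases $\mathrm{Sym}_5$ projects into a proper parabolic subgroup of $E_6$, and Lemma 2.1(a) applies. ∎

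**Proposition 6.2.** A Lie primitive subgroup $\Gamma\subset E_8$ with socle $A\times B$, where $A\cong\mathrm{Alt}_5$ and $B\cong\mathrm{Alt}_6$, is rigid at every prime $\ell$.

*Proof.* The groups $A$ and $B$ are normal in $\Gamma$, so by Lie primitivity they have finite centralizers.

Let $a,b,c\in A$ have orders $2,3,5$. The three permutation characters on the cosets of $\langle a\rangle$, $\langle b\rangle$ and $\langle c\rangle$ sum to the regular character plus twice the trivial character. Since $\mathfrak g^A=0$,
$$\dim\mathfrak g^a+\dim\mathfrak g^b+\dim\mathfrak g^c=248.$$
The least centralizer dimensions in $E_8$ for these orders are $120$, $80$ and $48$. They are attained only for types $D_8$, $A_8$ and $A_4A_4$. So these are the three centralizers.

Put $u=c$ if $\ell\ne5$, and $u=b$ if $\ell=5$. Let $t\in A$ be an involution inverting $u$. The element $-1$ of the Weyl group also inverts $u$, so $t$ differs from a representative of $-1$ by an element of $C_G(u)$. Thus $t$ preserves each simple factor of $C_G(u)$ and acts on it by an outer automorphism.

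By Prasad–Yu, over a large enough field $\mathcal B^u$ is the product of the buildings of the adjoint simple factors $PGL_d$ of $C_G(u)$, where $d=5$ or $9$. It suffices to show that $B\times\langle t\rangle$ is rigid on each factor.

Since $C_G(B)$ is finite, the projective representation $B\to PGL_d$ is irreducible. By the decomposition numbers of $\mathrm{Alt}_6$ and its covers [JLPW], its reduction has at most two composition factors. For $d=5$ the degrees are $1+4$ if $\ell=2$ or $3$, and the reduction is irreducible otherwise. For $d=9$ and $\ell=5$ they are $1+8$ or $3+6$.

So at a hyperspecial fixed point, a proper parabolic subgroup containing the image of $B$ is the stabilizer of a single subspace. Since $d$ is odd, no outer automorphism normalizes it. Lemma 2.1(b) completes the proof. ∎

## 7. The classical groups

We finish the proof of Theorem A. Alekseevskii's remaining Jordan subgroups ([A]; [OV, Ch. 3, §§3.12–3.13]) fall into the four cases below. Each is a $p$-group with $\mathfrak g^J=0$, so only rigidity at $p$ needs proof.

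**(i) $J=2^{2m}$ in $PSO_{2^m}$, $PSp_{2^m}$ or $PGL_{2^m}$.** This case follows directly from known results. The orthogonal normalizer lifts to a group whose $\mathbb Z$-span is a full matrix ring over $\mathbb Z[\sqrt2]$ [NRS, Lemma 5.4]. The symplectic normalizer lifts to a group spanning a maximal order in a central simple algebra that is split at all finite places [GN, §7.5]. The normalizer in $PGL_{2^m}$ contains the symplectic one. So in each case the natural module is absolutely irreducible modulo every prime, and Lemma 2.1(b) applies.

**(ii) $J$ is the image of the diagonal sign changes in $PSO_d$, with $d\ge7$.** The normalizer contains the images of all signed permutation matrices of determinant 1. We apply Lemma 2.3(b) with $\ell=2$.

If $d$ is odd, a $d$-cycle $s$ is regular of odd order. A permutation inverting it acts as $-1$ on $\mathfrak t=\mathfrak g^s$. Multiplying by $-1$ if necessary gives it determinant 1.

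If $d$ is even, write $d=a+b$ with $a,b$ odd and $b-a\in\{2,4\}$. Then $a$ and $b$ are coprime and are not both squares. Index the coordinates by $\mathbb Z/a\sqcup\mathbb Z/b$, and let $s$ be translation by 1. Its eigenvalue 1 is double, and its other eigenvalues are simple. So $s$ is regular of odd order, and $\mathfrak t=\mathfrak t'\oplus\mathfrak{so}_2$, where $\mathfrak{so}_2$ acts on the fixed plane of $s$.

For $u\in(\mathbb Z/ab)^\times$, multiplication by $u$ gives a permutation $\pi_u$ normalizing $\langle s\rangle$ and acting trivially on $\mathfrak{so}_2$. By Zolotarev's lemma, its sign is the Jacobi symbol $\left(\frac u{ab}\right)$. As $ab$ is not a square, some $\pi_u$ is odd.

The sign change on the first $a$ coordinates commutes with $s$ and has determinant $-1$. It acts as $1$ on $\mathfrak t'$ and as $-1$ on $\mathfrak{so}_2$. Multiply each odd $\pi_u$ by it. The resulting elements have determinant 1 and preserve both summands. The one with $u=-1$ acts as $-1$ on $\mathfrak t'$, and those coming from odd $\pi_u$ act as $-1$ on $\mathfrak{so}_2$. So there is no invariant vector.

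**(iii) $J=p^{2m}$ in $PGL_q$, with $q=p^m$ odd.** The group $N_{\operatorname{Aut}G}(J)/J$ consists of the linear maps preserving the commutator form up to sign. The sign is $-1$ exactly for the outer automorphisms.

Identify $J$ with $\mathbb F_{q^2}$, with the form $\operatorname{Tr}_{\mathbb F_{q^2}/\mathbb F_p}(\delta yz^q)$, where $\delta^q=-\delta\ne0$. Multiplication by an element of order $q+1$ preserves the form, and $z\mapsto z^q$ negates it. These two maps generate a dihedral group of order prime to $p$. By Schur–Zassenhaus it lifts to $\langle s,\theta\rangle\subset\operatorname{Aut}G$, with $\theta$ outer and $\theta(s)=s^{-1}$.

The group $\langle s\rangle$ permutes the nontrivial characters of $J$ freely. So $\dim\mathfrak g^s=q-1$, and $s$ is regular. The eigenvalues of a lift $\tilde s$ with $\tilde s^{\,q+1}=1$ are thus all but one of the $(q+1)$-th roots of unity.

Write $\theta(g)=\iota(g)^{-1}$ for an antiautomorphism $\iota$ of the matrix algebra. Then $\iota(\tilde s)=c\tilde s$ for a scalar $c$, and comparing spectra gives $c=1$. So $\iota$ fixes every polynomial in $\tilde s$, and $\theta$ acts as $-1$ on $\mathfrak g^s$. Lemma 2.3(b) applies.

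**(iv) $J=2^3\subset G_2\subset PSO_8$.** Here $\mathfrak g_2=\mathfrak g^\theta$ for a triality automorphism $\theta$. Take $s,w\in G_2$ as in Lemma 3.1. Then $\dim\mathfrak g^s=28/7=4$, so $s$ is regular. Also $\mathfrak g^{\langle s,w,\theta\rangle}=\mathfrak g_2^{\langle s,w\rangle}=0$. Lemma 2.3(b) applies, and Theorem A is proved. ∎

**Remark 7.1.** In (iii), the inner normalizer $p^{2m}.Sp_{2m}(p)$ is not rigid at $p$. If it were, Lemma 2.1(c) would embed $Sp_{2m}(p)$ in $PGL_q(\bar k)$. The central involution would lift to a matrix with two eigenspaces of different dimensions, as $q$ is odd. Both would be invariant, contradicting Lemma 2.1(a). So the global maximality proved in [GN, §7.1] for the unitary form does not survive all field extensions.

## References

[A] A. V. Alekseevskii, Finite commutative Jordan subgroups of complex simple Lie groups, *Funct. Anal. Appl.* 8 (1974), 277–279.

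[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Bo] A. V. Borovik, The structure of finite subgroups of simple algebraic groups, *Algebra and Logic* 28 (1989).

[BT] A. Borel, J. Tits, Éléments unipotents et sous-groupes paraboliques de groupes réductifs I, *Invent. Math.* 12 (1971).

[CG] A. M. Cohen, R. L. Griess, On finite simple subgroups of the complex Lie group of type $E_8$, *Proc. Sympos. Pure Math.* 47 (1987).

[CLSS] A. M. Cohen, M. W. Liebeck, J. Saxl, G. M. Seitz, The local maximal subgroups of exceptional groups of Lie type, finite and algebraic, *Proc. London Math. Soc.* 64 (1992).

[CNP] A. M. Cohen, G. Nebe, W. Plesken, Maximal integral forms of the algebraic group $G_2$ defined by finite subgroups, *J. Number Theory* 72 (1998), 282–308.

[CW] A. M. Cohen, D. B. Wales, Finite subgroups of $F_4(\mathbb C)$ and $E_6(\mathbb C)$, *Proc. London Math. Soc.* 74 (1997).

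[GN] B. H. Gross, G. Nebe, Globally maximal arithmetic groups, arXiv:math/0211206.

[Gr] R. L. Griess, Elementary abelian $p$-subgroups of algebraic groups, *Geom. Dedicata* 39 (1991).

[JLPW] C. Jansen, K. Lux, R. Parker, R. Wilson, *An Atlas of Brauer Characters*, Oxford, 1995.

[LS] M. W. Liebeck, G. M. Seitz, Maximal subgroups of exceptional groups of Lie type, finite and algebraic, *Geom. Dedicata* 35 (1990).

[NRS] G. Nebe, E. M. Rains, N. J. A. Sloane, The invariants of the Clifford groups, *Des. Codes Cryptogr.* 24 (2001), 99–122.

[OV] A. L. Onishchik, E. B. Vinberg (eds.), *Lie Groups and Lie Algebras III*, Encyclopaedia Math. Sci. 41, Springer.

[PY] G. Prasad, J.-K. Yu, On finite group actions on reductive groups and buildings, *Invent. Math.* 147 (2002).

[Sc] L. L. Scott, Matrices and cohomology, *Ann. of Math.* 105 (1977).

[Se] J.-P. Serre, Exemples de plongements des groupes $PSL_2(\mathbb F_p)$ dans des groupes de Lie simples, *Invent. Math.* 124 (1996).

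[Sp] T. A. Springer, Regular elements of finite reflection groups, *Invent. Math.* 25 (1974).

[St] R. Steinberg, *Endomorphisms of Linear Algebraic Groups*, Mem. Amer. Math. Soc. 80 (1968).

[T] J. Tits, Reductive groups over local fields, *Proc. Sympos. Pure Math.* 33 (1979), 29–69.
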